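# A short proof of the relation between hitting and return times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haydn, Lacroix and Vaienti proved that, along sets whose measure tends to zero, the normalized hitting time has a limit law $F$ exactly when the normalized return time has a limit law $\tilde F$, and that then
$$F(t)=\int_0^t(1-\tilde F(s))\,ds,\qquad t\ge0. \tag{$\diamondsuit$}$$
We give a short, self-contained proof. Invariance of the measure is used once, and the limit law of the return times is written down as an infimum of averages. No compactness theorem, convex analysis or recurrence theorem is needed.

## 1. Introduction.

The time an orbit needs to reach a small set can be sampled in two ways, by starting anywhere in the space or by starting in the set itself. Many limit laws can arise: Lacroix [L] described those for return times, and Kupsa and Lacroix [KL] those for hitting times. The theorem of Haydn, Lacroix and Vaienti [HLV] says that either limit determines the other. The aim of this note is to prove that theorem from the definitions.

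Throughout, $T$ is a measure preserving map of a probability space $(X,\mathcal B,\mu)$. For a measurable set $U$ with $\mu(U)>0$, put
$$\tau_U(x)=\inf\{k\ge1: T^kx\in U\},\qquad \inf\emptyset=\infty .$$
The distribution functions of the normalized **hitting time** and **return time** are
$$F_U(t)=\mu(\{\mu(U)\tau_U\le t\}),\qquad \tilde F_U(t)=\frac{\mu(U\cap\{\mu(U)\tau_U\le t\})}{\mu(U)} .$$
Both vanish for $t<\mu(U)$.

"Increasing" is meant in the wide sense. A sequence $G_n$ **converges weakly** to $G$, written $G_n\Rightarrow G$, if $G$ is increasing and right-continuous and $G_n(t)\to G(t)$ wherever $G$ is continuous. The limit may have total mass less than $1$. It is unique, since an increasing function has at most countably many discontinuities.

**Main Theorem** ([HLV]). *Let $U_n$ be measurable sets with $0<\mu(U_n)\to0$. Then $(\tilde F_{U_n})$ has a weak limit $\tilde F$ if and only if $(F_{U_n})$ has a weak limit $F$. When they exist, the two limits satisfy*
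$$F(t)=\int_0^t(1-\tilde F(s))\,ds,\qquad t\ge0. \tag{$\diamondsuit$}$$

In [HLV] the system is assumed ergodic. Marklof [M] showed that this is unnecessary, and we do not assume it.

The harder half of the theorem is the passage from hitting times to return times, where the limit $\tilde F$ has to be produced. Earlier proofs do this as follows.

- The original proof uses Kac's tower and a concave interpolation of $F_U$. It then appeals to [KL] and to Rockafellar's theorems [R] on derivatives of concave functions.
- Abadi and Saussol [AS, Theorem 10], whose argument is the closest to ours, allow a more general normalization. They extract accumulation points by Helly's selection principle, show that any two agree almost everywhere, and conclude by contradiction.
- Marklof [M] uses Palm inversion, followed by tightness and the identification of subsequential limits.
- Zhang [Z] treats the exponential law by the continuity theorem for Laplace transforms.

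Here $\tilde F$ is given by a formula, and its convergence follows from one chain of inequalities. Nothing is extracted or differentiated, and no regularity of $F$ has to be established first. This is the simplification we offer.

The other ingredients are known. For integer times, identity $(\star)$ below goes back to Kac [K]; see also [AS], [H] and [Z]. Estimate $(\star\star)$ appears in [AS], and in an equivalent form in [HLV]. We obtain it by integrating $(\star)$ once. Step (I) is the argument of [HLV]. Trapping a monotone function between its averages is the classical device behind the monotone density theorem [BGT, Theorem 1.7.2] and the convergence of derivatives of convex functions.

Parts (i) and (ii) of the following corollary recover facts from [L], [KL], [HSV] and [HLV]. Part (iii) is a quantitative form of our argument.

**Corollary 1.** *Let $F$ and $\tilde F$ be limits as in the Main Theorem.*

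(i) *$\tilde F$ is a probability distribution function with $\int_0^\infty(1-\tilde F)\le1$. On $[0,\infty[$, the function $F$ is continuous and concave, and $F(t)\le t$.*

(ii) *$F$ is the exponential law of parameter $1$ if and only if $\tilde F$ is.*

(iii) *Suppose $|F_U-F|\le\delta$ on $[0,L]$, and let $\varepsilon=\sqrt{2\delta+\mu(U)}$. Then*
$$\tilde F(t-\varepsilon)-\varepsilon\le\tilde F_U(t)\le\tilde F(t+\varepsilon)+\varepsilon\qquad\text{for } t\le L-\varepsilon .$$

Section 2 illustrates the statement on an example. Section 3, which does not depend on it, contains the proofs.

## 2. The dyadic odometer.

Let $Tx=x+1$ on the dyadic integers with Haar measure. This system is ergodic. For $1\le\ell\le2^n$, let $U_n$ be the set of points congruent to one of $0,\dots,\ell-1$ modulo $2^n$. A fraction $1-1/\ell$ of $U_n$ returns after one step, and the rest returns after $2^n-\ell+1$ steps.

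For fixed $\ell$, the limit $\tilde F$ therefore equals $1-1/\ell$ on $[0,\ell[$ and $1$ on $[\ell,\infty[$. The Main Theorem gives $F(t)=\min(t/\ell,1)$. For $\ell=n$ we get $\tilde F=1$ on $[0,\infty[$ and $F\equiv0$. Thus $\tilde F$ may have an atom at $0$, and $F$ may lose mass. The proof below covers both phenomena.

The condition $\mu(U_n)\to0$ is stated in the abstract of [HLV] and used in its proof, although the theorem in the arXiv version does not repeat it. It cannot be dropped. If $U_n$ is alternately the whole space and the set of even points, then $\tilde F_{U_n}=\mathbf 1_{[1,\infty[}$ for all $n$, while on $[\frac12,1[$ the functions $F_{U_n}$ alternate between $0$ and $\frac12$.

Nor does the condition exclude any case where $(\diamondsuit)$ holds. In every system, $F_U$ jumps from $0$ to $\mu(U)$ at the point $\mu(U)$. So if $\mu(U_n)\to a>0$ along a subsequence, any weak limit $F$ jumps at $a$ and cannot satisfy $(\diamondsuit)$.

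## 3. Proof of the Main Theorem.

Fix $U$ and write $a=\mu(U)$. We have $\tau_U(x)=1$ if $Tx\in U$, and $\tau_U(x)=1+\tau_U(Tx)$ otherwise. Hence, for $s\ge0$,
$$\{a\tau_U\le s+a\}=T^{-1}\big(U\cup\{a\tau_U\le s\}\big).$$
Taking measures gives
$$F_U(s+a)-F_U(s)=a\,(1-\tilde F_U(s)). \tag{$\star$}$$
Integrate over $[0,t]$. As $F_U=0$ on $[0,a[$, we get $\int_0^t(1-\tilde F_U)=\frac1a\int_t^{t+a}F_U$. This average lies between $F_U(t)$ and $F_U(t+a)$, and $F_U(t+a)\le F_U(t)+a$ by $(\star)$. Therefore
$$F_U(t)\le\int_0^t(1-\tilde F_U(s))\,ds\le F_U(t)+\mu(U),\qquad t\ge0. \tag{$\star\star$}$$

From now on we write $F_n=F_{U_n}$ and $\tilde F_n=\tilde F_{U_n}$.

**(I)** Suppose $\tilde F_n\Rightarrow\tilde F$. Then $\tilde F_n\to\tilde F$ off a countable set, so $(\star\star)$ and bounded convergence give $F_n(t)\to\int_0^t(1-\tilde F)$ for every $t\ge0$. Also $F_n(t)=0$ for $t<0$. The limit is continuous and increasing, so $(F_n)$ converges weakly and $(\diamondsuit)$ holds.

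**(II)** Suppose $F_n\Rightarrow F$, and let $C$ be the dense set of continuity points of $F$. By $(\star\star)$, $\int_0^u\tilde F_n$ converges for every $u\in C$ (for $u<0$ it is zero). We may thus define
$$m(u,v)=\lim_n\frac1{v-u}\int_u^v\tilde F_n(s)\,ds\qquad(u<v\text{ in }C)$$
and
$$\tilde F(t)=\inf\{m(u,v):\ u,v\in C,\ t<u<v\}\qquad(t\in\mathbb R).$$
The function $\tilde F$ is increasing. It is right-continuous because the constraint $t<u$ persists when $t$ is slightly increased.

Given $s<t$, take $u,v,u',v'\in C$ with $s<u<v<t<u'<v'$. Since $\tilde F_n$ is increasing, $\tilde F_n(t)$ lies between the averages of $\tilde F_n$ over $[u,v]$ and over $[u',v']$. Hence
$$\tilde F(s)\le m(u,v)\le\liminf_n\tilde F_n(t)\le\limsup_n\tilde F_n(t)\le m(u',v').$$
Take the infimum over $u',v'$ and let $s\uparrow t$. The two ends become $\tilde F(t^-)$ and $\tilde F(t)$, so $\tilde F_n\Rightarrow\tilde F$. Formula $(\diamondsuit)$ now follows from (I). ∎

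*Proof of Corollary 1.* (i) By $(\diamondsuit)$ we have $\int_0^t(1-\tilde F)=F(t)\le1$ for all $t\ge0$, which forces $\tilde F(t)\to1$ as $t\to\infty$. The properties of $F$ hold because the integrand is decreasing with values in $[0,1]$.

(ii) If $1-\tilde F(t)=e^{-t}$ for $t\ge0$, then $(\diamondsuit)$ gives $F(t)=1-e^{-t}$. For the converse, take right derivatives in $(\diamondsuit)$.

(iii) By $(\star\star)$ and $(\diamondsuit)$, the integral $\int_0^r(\tilde F-\tilde F_U)$ lies in $[-\delta,\delta+\mu(U)]$ for all $r\le L$. So the integrals of $\tilde F$ and $\tilde F_U$ over any bounded subinterval of $]-\infty,L]$ differ by at most $\varepsilon^2$. Consequently
$$\varepsilon\tilde F_U(t)\le\int_t^{t+\varepsilon}\tilde F_U\le\int_t^{t+\varepsilon}\tilde F+\varepsilon^2\le\varepsilon\tilde F(t+\varepsilon)+\varepsilon^2 .$$
The interval $[t-\varepsilon,t]$ gives the lower bound in the same way. ∎
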